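\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\acq}[1]{\mathtt{acq}_{#1}}
\newcommand{\rel}[1]{\mathtt{rel}_{#1}}
\newcommand{\nop}{\mathit{nop}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Trap}{\mathsf{Trap}}
\newcommand{\es}{\emptyset}
\newcommand{\NP}{\textnormal{\textsc{NP}}}
\newcommand{\PTIME}{\textnormal{\textsc{Ptime}}}

\title{A short proof for deadlock avoidance\\ with two locks per process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We revisit distributed control for systems in which every process uses two
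locks. Gimbert, Mascle, Muscholl and Walukiewicz proved that deciding whether
local controllers can avoid all global deadlocks is $\Sigma_2^P$-complete, that
it is in \NP\ for locally live controllers, and that it is in \PTIME\ if, in
addition, lock access is exclusive. Most of their proof is spent on the \NP\
bound. We give a self-contained proof of the three results in which that part is
replaced by one exchange argument. It yields an explicit deadlock criterion that
is tested by bipartite matching and reachability. We also show that the \NP\
bound is tight, a question they left open.
\end{abstract}

\section{Introduction}

Synthesizing one controller for each process of a distributed system is
undecidable in the standard synchronous and asynchronous
models~\cite{PR90,Gim22}. Gimbert, Mascle, Muscholl and
Walukiewicz~\cite{GMMW22,GMMW25} found a natural setting where it is not only
decidable but of low complexity. Processes interact only through locks, each
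process uses two of them, and the goal is to avoid global deadlocks. The dining
philosophers are the typical example.

Their algorithms summarize a strategy by a bounded number of \emph{patterns} per
process. A pattern records what the process owns and what it waits for at a
point where it may block. A deadlock is then a consistent choice of one pattern
per process. The central fact is that for \emph{locally live} strategies, which
never stop a process running alone, the existence of such a choice can be
decided in polynomial time.

The proof of this fact in~\cite[Section~3.2]{GMMW25} is long. It views patterns
as edges between locks, divides processes into solid and fragile ones, and grows
a partial deadlock with four subroutines. These must preserve three invariants,
and their analysis depends on the tree structure of the solid edges.

We work instead with \emph{selections}: choices of one pattern for every process
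in which no lock has two owners. Two selections can be spliced along a set of
locks (Lemma~\ref{lem:splice}). An extremal argument then shows that all the
locks that are candidates for a deadlock can be trapped by a single selection
(Lemma~\ref{lem:trap}). This gives a closed criterion for deadlock
(Proposition~\ref{prop:criterion}). There are no subroutines or invariants, no
classification of processes, and no structure theory.

The article contains:
\begin{itemize}
\item a short proof of the \NP\ bound for locally live strategies, which is its
  main purpose;
\item proofs of the two other two-lock results of~\cite{GMMW25}, namely
  $\Sigma_2^P$-completeness in general and the \PTIME\ bound for exclusive
  systems, where the savings are more modest;
\item an \NP\ lower bound for locally live strategies.
\end{itemize}
The results of~\cite{GMMW25} on nested locks and on undecidability concern other
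classes of systems, and we do not treat them.

\paragraph*{Related work}
The model, the weak and strong patterns, and their representation as edges all
come from~\cite{GMMW22,GMMW25}. Patterns are in turn related to the acquisition
histories of Kahlon, Ivan\v{c}i\'c and Gupta~\cite{KIG05}.
Lemmas~\ref{lem:patterns} and~\ref{lem:local} below are results
of~\cite{GMMW25}, which we prove again. Our $\Sigma_2^P$ reduction is theirs
with one family of processes removed. In the exclusive case we keep their idea
of ordering the components of the graph of unavoidable edges.

The splicing lemma has two relatives. One is the lemma of~\cite{GMMW25} that
overwrites part of a full deadlock scheme by a partial one. The other is the
Mendelsohn--Dulmage theorem on merging two bipartite matchings~\cite{MD58}. We
use neither.

Mascle~\cite{Mas22} proved \NP-hardness of a different problem on two-lock
systems, namely whether a given process can be blocked forever. The gadgets of
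our lower bound were suggested by the constraints $x\neq y$ and
$x\geq\min(y,z)$ from temporal constraint satisfaction~\cite{BK10}.

We rely on three standard facts. Bipartite matching is in \PTIME~\cite{HK73},
3-SAT is \NP-complete~\cite{Coo71}, and deciding
$\exists\vec x\,\forall\vec y\,\neg\varphi$ for $\varphi$ in conjunctive normal
form is $\Sigma_2^P$-complete~\cite{Sto76,Wra76}.

\paragraph*{Outline of the article}
Section~\ref{sec:prelim} recalls the model and states the theorems.
Section~\ref{sec:two} proves the three known results, with the new argument in
Section~\ref{sec:live}. Section~\ref{sec:hard} gives the new lower bound and is
not needed for the rest.

\section{Preliminaries}\label{sec:prelim}

A \emph{process} $p$ is a finite deterministic automaton with a set $T_p$ of
locks. Each transition carries an action and one of the operations $\nop$,
$\acq t$ or $\rel t$, where $t\in T_p$. Initially $p$ owns no lock. An action is
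\emph{enabled} if it labels a transition from the current state that neither
acquires a lock $p$ owns nor releases a lock $p$ does not own. A \emph{local
run} is a finite sequence of actions, each enabled in its turn.

A \emph{lock-sharing system} is a finite family of processes with disjoint
alphabets, in which every action is declared \emph{controllable} or
\emph{uncontrollable}. We put $T=\bigcup_p T_p$. A \emph{global run} is an
interleaving of local runs, one per process, in which no process acquires a lock
that another one currently owns. The system is a \emph{2LSS} if $|T_p|=2$ for
all $p$. Processes with fewer locks can be padded with unused ones.

A \emph{local strategy} $\sigma_p$ maps each local run $u$ of $p$ to a set
$\sigma_p(u)$ of enabled actions that includes all the enabled uncontrollable
ones. A \emph{$\sigma_p$-run} is a local run in which every action is allowed by
$\sigma_p$ when it is taken. A \emph{strategy} is a family
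$\sigma=(\sigma_p)_p$. A \emph{$\sigma$-run} is a global run whose projection on
each $p$ is a $\sigma_p$-run.

\begin{definition}[Deadlock avoidance]
A \emph{deadlock} is a $\sigma$-run that has no proper extension to a
$\sigma$-run. A strategy is \emph{winning} if it has no deadlock. The
\emph{deadlock avoidance control problem} asks whether a given system has a
winning strategy.
\end{definition}

\begin{theorem}[\cite{GMMW25}]\label{thm:general}
For 2LSS, deadlock avoidance control is $\Sigma_2^P$-complete.
\end{theorem}

\begin{definition}[Locally live strategy]
A local strategy $\sigma_p$ is \emph{locally live} if $\sigma_p(u)\neq\es$ for
all $\sigma_p$-runs $u$. A strategy is locally live if all its components are.
\end{definition}

\begin{theorem}[\cite{GMMW25}]\label{thm:live}
Deciding whether a 2LSS has a locally live winning strategy is in \NP.
\end{theorem}

\begin{definition}[Exclusive system]
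A system is \emph{exclusive} if, whenever one transition from a state carries
$\acq t$, all transitions from that state do.
\end{definition}

\begin{theorem}[\cite{GMMW25}]\label{thm:exclusive}
Deciding whether an exclusive 2LSS has a locally live winning strategy is in
\PTIME.
\end{theorem}

To these we add the following.

\begin{theorem}\label{thm:hard}
The problem of Theorem~\ref{thm:live} is \NP-hard, and hence \NP-complete.
\end{theorem}

\section{Two locks per process}\label{sec:two}

We fix a 2LSS. We first reduce the control problem to a question about patterns,
which settles the general case. We then answer that question for locally live
strategies, and finally specialize the answer to exclusive systems.

\subsection{The general case of 2LSS}\label{sec:general}

\begin{definition}[Patterns]
A \emph{pattern} of $p$ is a pair $O\to B$ of disjoint subsets of $T_p$ together
with a type, \emph{weak} or \emph{strong}, where the type can be strong only if
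$|O|=1$. The pattern \emph{owns} the locks of $O$ and \emph{requests} those of
$B$. It is \emph{live} if $B\neq\es$.

A $\sigma_p$-run $u$ is \emph{risky} if all actions in $\sigma_p(u)$ are
acquisitions. Its pattern is $O\to B$, where $O$ is the set of locks owned after
$u$ and $B$ is the set of locks acquired by the actions in $\sigma_p(u)$. This
pattern is strong if $O\neq\es$ and the last lock operation of $u$ is a release,
and it is weak otherwise.

A \emph{behavior} $\PP=(\PP_p)_p$ gives a set of patterns for each process. The
behavior $\PP^\sigma$ of $\sigma$ consists of the patterns of its risky local
runs.
\end{definition}

The number of patterns of a process is bounded by a constant. A strategy is
locally live exactly when all its patterns are live.

If $T_p=\{t,t'\}$, we regard a pattern of $p$ that owns just $t$ as an
\emph{edge} with source $t$, target $t'$ and label $p$. In particular, every
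strong pattern is an edge. Cycles are directed and do not repeat locks. A cycle
is \emph{weak} if one of its edges is weak, and \emph{strong} otherwise.

\begin{definition}[Selection]
A \emph{selection} $M$ for $\PP$ picks a pattern $M(p)\in\PP_p$ for every
process $p$, so that no lock is owned twice. Thus each lock is the source of at
most one edge of $M$. The selection is \emph{deadlocking} if every lock it
requests is owned and all its cycles are weak.
\end{definition}

\begin{lemma}\label{lem:patterns}
A strategy $\sigma$ is winning if and only if $\PP^\sigma$ has no deadlocking
selection.
\end{lemma}

\begin{proof}
A deadlock is a $\sigma$-run whose projections are all risky and request only
locks that are owned at the end. So consider risky runs $u_p$ whose patterns
form a selection $M$. It suffices to show that they can be interleaved into a
global run if and only if $M$ has no strong cycle. Write $p\prec q$ if $M(p)$ is
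a strong edge whose target is owned by $M(q)$. The cycles of $\prec$ correspond
to the strong cycles of $M$.

Suppose the runs are interleaved. If $p\prec q$, then the last lock operation of
$p$ releases a lock that $q$ owns at the end. So the last lock operation of $q$
comes after that of $p$. Hence $\prec$ is acyclic.

Conversely, suppose $\prec$ is acyclic. Write $u_p=v_pw_p$, where $v_p$ is the
longest prefix after which $p$ owns nothing. If $M(p)$ is weak, then $w_p$
touches only locks owned by $M(p)$. Indeed, this is clear if $M(p)$ owns no lock
or both, and if it owns just $t$ then the only lock operation in $w_p$ is
$\acq t$. Execute all the $v_p$, one after another, which leaves all locks free.
Then execute the $w_p$, one after another, in an order extending $\prec$. When
the turn of $w_p$ comes, the locks owned by $M(p)$ are still free. If $M(p)$ is
strong then so is its target, since an owner of the target comes later. So $w_p$
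can be executed.
\end{proof}

\begin{lemma}\label{lem:local}
Given a process $p$ and a set $Q$ of patterns, one can decide in \PTIME\ whether
$p$ has a local strategy all of whose patterns are in $Q$.
\end{lemma}

\begin{proof}
This is a safety game. The \emph{position} of a local run consists of its last
state, the set of owned locks, and a bit telling whether the last lock operation
was a release. It determines the enabled actions and the position after each of
them. Call a set of enabled actions \emph{acceptable} if it includes the
uncontrollable ones, and either contains an action that is not an acquisition or
produces a pattern in $Q$.

Start with the set $W$ of all positions. Repeatedly delete a position that has
no acceptable set of actions all leading into $W$. At most five sets need to be
tried: the set of all actions leading into $W$ and, for each $B\subseteq T_p$,
the set of those among them that acquire a lock of $B$. By induction, a strategy
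with patterns in $Q$ never reaches a deleted position. If the initial position
survives, then always playing an acceptable set leading into $W$ is such a
strategy.
\end{proof}

Removing patterns from a behavior cannot create a deadlocking selection. So the
two lemmas give:

\begin{corollary}\label{cor:guess}
There is a winning strategy if and only if there is a behavior $\PP$ that has no
deadlocking selection and such that each $\PP_p$ passes the test of
Lemma~\ref{lem:local}. The same holds for locally live strategies and behaviors
consisting of live patterns.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Behaviors and selections have polynomial size, so Corollary~\ref{cor:guess}
gives membership in $\Sigma_2^P$.

For hardness, consider $\exists\vec x\,\forall\vec y\,\neg\varphi$, where
$\varphi$ is a conjunction of non-empty clauses. Take a lock for each literal
and each clause, and the following processes.
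\begin{itemize}
\item For each $x$ in $\vec x$, a process acquires $x$, then acquires $\bar x$,
  then releases one of the two and stops.
\item For each $y$ in $\vec y$, a process acquires one of $y,\bar y$ and stops.
\item For each clause $c$ and literal $\ell$ of $c$, a process $(c,\ell)$
  acquires $c$, then acquires $\ell$, and then loops on $\nop$.
\end{itemize}
Only the releases are controllable.

Suppose a valuation $\nu$ of $\vec x$ has no extension satisfying $\varphi$. Let
the strategy release the literals that are false under $\nu$, and assume it has
a deadlock. In the deadlock no process $(c,\ell)$ has acquired $\ell$, as it
could then loop. So the variable processes have run to their end, and the owned
literals form a valuation extending $\nu$. Each clause $c$ is owned, since
otherwise its processes could move. Its owner $(c,\ell)$ is blocked, so $\ell$
is owned. Thus the valuation satisfies $\varphi$, a contradiction.

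Suppose now that every $\nu$ has an extension satisfying $\varphi$, and take any
strategy. Run the processes of $\vec x$ as far as possible. Each keeps at least
one literal, so there is a $\nu$ whose true literals are all owned. Extend $\nu$
to satisfy $\varphi$, and let the processes of $\vec y$ take the true literals.
For each clause $c$, let one process $(c,\ell)$ with $\ell$ true take $c$. This
run is a deadlock.
\end{proof}

\subsection{Locally live strategies}\label{sec:live}

Fix a behavior $\PP$ consisting of live patterns. Each of them is either an edge
$\{t\}\to\{t'\}$ or an \emph{empty-handed} pattern $\es\to B$. By
Corollary~\ref{cor:guess}, what we need is a polynomial-time test for
deadlocking selections.

\begin{definition}[Usable edges and the set $Z$]
An edge is \emph{usable} if it belongs to some selection. A cycle is
\emph{simple} if its edges have distinct labels. Let $Z$ be the set of locks
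from which, in the graph of usable edges, a simple weak cycle can be reached by
a possibly empty path.
\end{definition}

\begin{proposition}\label{prop:criterion}
The behavior $\PP$ has a deadlocking selection if and only if it has a selection
and every process $p$ satisfies
\[
  T_p\subseteq Z\qquad\text{or}\qquad
  \PP_p\text{ contains some }\es\to B\text{ with }B\subseteq Z. \tag{$*$}
\]
\end{proposition}

\begin{example}
The restriction to usable edges matters. Let $p,q,r$ share the locks $a,b$. The
only pattern of $p$ is a strong edge from $a$ to $b$. Process $q$ has a strong
edge from $b$ to $a$, process $r$ has a weak edge from $a$ to $b$, and both have
$\es\to\{a\}$. The edges of $q$ and $r$ form a simple weak cycle. But $p$ owns
$a$ in every selection, so the edge of $r$ is not usable. Hence $Z=\es$, and no
selection is deadlocking.
\end{example}

The proposition says that edges which are usable one at a time can be put
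together. We do this by the following operation. An edge \emph{enters} a set $U$
of locks if its target is in $U$ and its source is not. It \emph{leaves} $U$ in
the opposite situation.

\begin{lemma}[Splicing]\label{lem:splice}
Let $M,N$ be selections, and let $U$ be a set of locks that no edge of $M$
enters. Then some selection contains
\begin{itemize}
\item every edge of $M$ with source in $U$, and
\item every edge $N(p)$ with source outside $U$, unless $M(p)$ is an edge
  leaving $U$.
\end{itemize}
\end{lemma}

\begin{proof}
Give $p$ the pattern $M(p)$ if $M(p)$ or $N(p)$ owns a lock of $U$, and the
pattern $N(p)$ otherwise. In the first case $p$ has a lock in $U$. So if $M(p)$
is an edge then its source is in $U$, because it does not enter $U$. Thus the
patterns taken from $M$ own only locks in $U$, while those taken from $N$ own
only locks outside $U$. Hence we have a selection.

The first item is clear. An edge $N(p)$ with source $t\notin U$ is discarded
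only if $M(p)$ owns a lock of $U$. That must be the other lock of $p$, so $M(p)$
goes from $U$ to $t$.
\end{proof}

A selection $M$ \emph{traps} a lock if, following the edges of $M$ from that
lock, one reaches a weak cycle of $M$. Let $\Trap(M)$ be the set of trapped
locks. Since each lock is the source of at most one edge, no edge of $M$ enters
or leaves $\Trap(M)$. Since the edges of $M$ are usable and have distinct
labels, $\Trap(M)\subseteq Z$.

\begin{lemma}\label{lem:trap}
If $\PP$ has a selection, then it has a selection $M$ with $\Trap(M)=Z$.
\end{lemma}

\begin{proof}
We first show that each $t\in Z$ is trapped by some selection. Let $C$ be a
simple weak cycle witnessing $t\in Z$. Let $e$ be a weak edge of $C$, with
source $r$, target $s$ and label $p$. Both $s$ and $t$ can reach $r$ by usable
edges not labeled $p$: walk until the first lock of $C$, then follow $C$ until
$r$. The first part of the walk avoids $p$ because both locks of $p$ are on $C$,
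and the second because $C$ is simple.

Among the selections containing $e$, choose $M$ so that the set $U$ of locks
with a path to $r$ in $M$ is as large as possible. We have $r\in U$. No edge of
$M$ enters $U$, and only $e$ can leave it. If $s$ or $t$ were outside $U$, its
walk to $r$ would contain a usable edge $f$ that enters $U$ and is not labeled
$p$. Splice $M$ along $U$ with a selection containing $f$. The result contains
$f$ and all edges of $M$ with source in $U$, including $e$. In it, the source of
$f$ and all locks of $U$ have a path to $r$, contrary to the choice of $M$. So
$s,t\in U$. Hence $e$ lies on a cycle of $M$, and $M$ traps $t$.

Now choose, among all selections, $M$ so that $U=\Trap(M)$ is as large as
possible. Suppose $t\in Z\setminus U$, and let $N$ trap $t$. Splice $M$ with $N$
along $U$. No edge of $M$ leaves $U$, so the result contains all edges of $M$
with source in $U$ and all edges of $N$ with source outside $U$. It therefore
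traps $U$. It also traps $t$, since the walk from $t$ in $N$ either meets $U$ or
is preserved entirely, with its weak cycle. This contradicts the choice of $M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Let $M$ be deadlocking. Every owned lock is the source of an edge of $M$, whose
target is requested and hence owned too. So every owned lock leads to a cycle of
$M$, and this cycle is weak. Thus all owned locks, and with them all requested
locks, lie in $\Trap(M)\subseteq Z$. If $M(p)$ is an edge, this gives the first
alternative of $(*)$, and otherwise it gives the second.

Conversely, Lemma~\ref{lem:trap} provides $M$ with $\Trap(M)=Z$. For each $p$
with $T_p\not\subseteq Z$, replace $M(p)$ by a pattern $\es\to B$ with
$B\subseteq Z$. No edge of $M$ leaves $Z$, so the remaining edges are exactly
those with source in $Z$. The new selection therefore owns exactly $Z$, has only
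weak cycles, and requests only locks of $Z$. It is deadlocking.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:live}]
Guess a behavior $\PP$ of live patterns and apply Lemma~\ref{lem:local} to each
process. By Corollary~\ref{cor:guess}, it remains to evaluate the condition of
Proposition~\ref{prop:criterion} in polynomial time.

A selection exists if and only if the processes without an empty-handed pattern
can be matched to distinct locks, each to the source of one of its edges. This
is bipartite matching. An edge $e$ of $p$ is usable if and only if a selection
exists after $\PP_p$ is replaced by $\{e\}$. A usable edge of $p$ lies on a
simple cycle of usable edges if and only if its target reaches its source by
usable edges not labeled $p$. Indeed, a shortest such path repeats no lock, and
hence no label. So $Z$ is computed by reachability, and $(*)$ is then checked
directly.
\end{proof}

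\subsection{Exclusive 2LSS}\label{sec:exclusive}

In this section the system is exclusive and all strategies are locally live. Let
$G_\sigma$ be the graph of all edges in $\PP^\sigma$. Let $Y_\sigma$ be the set
of locks from which a simple cycle of $G_\sigma$, weak or strong, can be
reached. We say that $p$ \emph{takes} $t$ if some $\sigma_p$-run acquires $t$.

\begin{lemma}\label{lem:exclusive}
A strategy $\sigma$ is winning if and only if some process takes no lock of
$Y_\sigma$.
\end{lemma}

\begin{proof}
By exclusiveness and local liveness, $\sigma_p$ has a pattern $O\to B$ exactly
when $B=\{t\}$ and $\sigma_p$ lets $p$ acquire $t$ while owning precisely $O$.
If some process takes no lock at all, then it has no pattern, and both sides of
the equivalence hold. Otherwise every process has an empty-handed pattern, given
by a first acquisition. So selections exist and all edges are usable.

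We claim that the set $Z$ of $\PP^\sigma$ equals $Y_\sigma$. A process that has
an edge also has a weak edge: consider the first time in a run that it acquires
one lock while owning the other. Now take a simple cycle. If one of its
processes has a weak edge pointing along the cycle, substitute that edge.
Otherwise all of them have weak edges pointing against it, and these form the
reverse cycle. In both cases the same locks carry a simple weak cycle, which
proves the claim.

Finally, $p$ satisfies $(*)$ if and only if it takes a lock of $Z$. From left to
right, this holds because $p$ takes some lock. From right to left, suppose $p$
acquires $t\in Z$. If it owns nothing at that point, it has the pattern
$\es\to\{t\}$. If it owns $t'$, it has an edge from $t'$ to $t$, so
$T_p\subseteq Z$. Proposition~\ref{prop:criterion} and Lemma~\ref{lem:patterns}
conclude the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exclusive}]
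We ignore the types of edges and apply Lemma~\ref{lem:local} only to sets of
live patterns. Reject if some process has no locally live strategy.

Call an edge of $p$ \emph{unavoidable} if every $\sigma_p$ has it. Call $p$
\emph{flexible} if it has no unavoidable edge but every $\sigma_p$ has some
edge. A flexible process has, for each direction, a strategy whose only edge
goes in that direction. Any other process has a strategy with only unavoidable
edges. Lemma~\ref{lem:local} finds the unavoidable edges and the flexible
processes.

Let $G$ be the graph of unavoidable edges. A strongly connected component of $G$
is \emph{bad} if it contains a simple cycle of $G$ or both locks of a flexible
process. Let $Y$ be the set of locks from which a bad component can be reached
in $G$. Simple cycles are detected as in the proof of Theorem~\ref{thm:live}, so
$Y$ is computable in \PTIME.

We have $Y\subseteq Y_\sigma$ for every $\sigma$. Indeed, $G_\sigma$ contains
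$G$, and an edge of a flexible process inside a component is closed into a
simple cycle by a shortest path of $G$.

Moreover, $Y_\tau=Y$ for some $\tau$. No edge of $G$ enters $Y$, so the
components have a topological order in which those inside $Y$ come first. Let
each flexible process use a single edge that does not go backward, and let the
others use only unavoidable edges. Then no edge of $G_\tau$ goes backward, so
none enters $Y$. A simple cycle of $G_\tau$ stays within one component. That
component is bad, since the cycle either lies in $G$ or involves a flexible
process. Hence $Y_\tau\subseteq Y$.

We claim that a winning strategy exists if and only if some process $p$ has a
strategy $\sigma_p$ under which it takes no lock of $Y$. Necessity follows from
Lemma~\ref{lem:exclusive} and $Y\subseteq Y_\sigma$. For sufficiency, if
$T_p\cap Y=\es$ then $\tau$ wins. Otherwise $\sigma_p$ never takes one of the
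two locks of $p$, so it has no edge. Replacing $\tau_p$ by $\sigma_p$ then does
not enlarge $Y_\tau$, and the resulting strategy wins by
Lemma~\ref{lem:exclusive}. The condition in the claim is decided by
Lemma~\ref{lem:local}, applied to the live patterns that request no lock of $Y$.
\end{proof}

\section{A lower bound for locally live strategies}\label{sec:hard}

We describe processes by their sequences of operations. The symbol $\circ$ marks
a state with a $\nop$ self-loop. The expression $(u\mid v)$ denotes an initial
state with two controllable $\nop$ transitions, leading to $u$ and to $v$. All
other transitions are uncontrollable. Define
\begin{align*}
\mathit{link}(t,t') &=
  \acq{t'}\;\circ\;\acq{t}\;\rel{t'}\;\acq{t'}\;\circ,\\
\mathit{switch}(t,t') &=
  \bigl(\,\circ\;\mathit{link}(t,t')\ \bigm|\ \circ\;\mathit{link}(t',t)\,\bigr),\\
\mathit{philosopher}(t,t') &=
  \bigl(\,\acq{t}\;\acq{t'}\;\circ\ \bigm|\ \acq{t'}\;\acq{t}\;\circ\,\bigr).
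\end{align*}
A locally live strategy allows at least one branch of each choice. Allowing both
only adds patterns, so by Lemma~\ref{lem:patterns} we may assume that it allows
exactly one. The patterns are then as follows.
\begin{itemize}
\item A link has a strong edge from $t$ to $t'$ and an empty-handed pattern.
\item A switch has a strong edge in the chosen direction and nothing else.
\item A philosopher has a weak edge in the chosen direction and an empty-handed
  pattern.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $\varphi$ be a 3-CNF formula with at least one clause. Take a lock $h$, a
lock for each literal, and four locks $c_1,\dots,c_4$ for each clause $c$. There
is a process $\mathit{philosopher}(x,\bar x)$ for each variable $x$, and a
process $\mathit{link}(\ell,h)$ for each literal $\ell$. For each clause
$c=\ell_1\vee\ell_2\vee\ell_3$ there are $\mathit{switch}(c_1,c_2)$,
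$\mathit{switch}(c_3,c_4)$, and links for the pairs
\[
  (h,c_1),\quad (c_1,\ell_1),\quad (c_2,c_3),\quad (c_3,\ell_2),\quad (c_4,\ell_3).
\]

A strategy defines a valuation, in which the true literals are the targets of
the philosophers' edges. It also defines a \emph{route} for each clause $c$.
Start at $c_1$. From the source of a switch edge follow that edge, and from its
target follow the unique link out of that lock. The route ends at a literal, the
\emph{witness} of $c$. This is $\ell_1$ if the first switch points to $c_1$.
Otherwise it is $\ell_2$ or $\ell_3$, according as the second switch points to
$c_3$ or $c_4$. Every valuation and every choice of witnesses arises in this
way. So it suffices to show that a strategy wins if and only if all witnesses
are true. Note that, with one direction per process, every cycle passes through
$h$.

Suppose all witnesses are true and $M$ is a deadlocking selection. The switches
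own locks, so $M$ has a cycle, as in the proof of
Proposition~\ref{prop:criterion}. From $h$ this cycle goes to $c_1$ for some
clause $c$. It then follows the route of $c$, because $M$ contains every switch
edge. It arrives at a true literal, whose only outgoing edge is the link to $h$.
So the cycle is strong, a contradiction.

Suppose the witness $\ell$ of some clause $c$ is false. Select all switch edges
and the links out of their targets. Select also the link $(h,c_1)$, the weak
edge from $\ell$ to $\bar\ell$, and the links $(\ell',h)$ for all
$\ell'\neq\ell$. Give the remaining processes their empty-handed patterns. Every
lock is owned exactly once. The only cycle is the one through $h$, and it
contains the weak edge. So this selection is deadlocking.
\end{proof}

\section{Conclusions}

For locally live strategies on two-lock systems, deadlock is governed by one set
of locks: those that reach a simple weak cycle along usable edges. A single
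selection traps this whole set, and that fact is all the polynomial-time test
requires. Theorem~\ref{thm:hard} shows that the remaining nondeterministic step,
guessing the behavior, cannot be removed unless $\PTIME=\NP$.

The reduction depends on self-loops at states that also offer an acquisition,
which is what exclusiveness forbids. It would be interesting to find conditions
weaker than exclusiveness under which the control problem stays in \PTIME.

\end{document}
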